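\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\E{\mathrm E}
\renewcommand\P{\mathbb P}
\renewcommand\H{\mathcal H}
\newcommand\X{\mathcal X}
\newcommand\B{\mathcal B}
\newcommand\D{\mathbb D}
\newcommand\CB{\mathrm{CB}}
\newcommand\topt{t_{\mathrm{opt}}}

\title{Confidence Bands of Minimax Width for Kernel Gradient Flow\\ without Undersmoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiplier bootstrap confidence band for kernel gradient flow under a source condition of order $s$, with eigenvalue decay rate $\beta$. This band is known to be asymptotically exact at training times for which its width exceeds the minimax rate by a power of $n$. For a class of kernels containing the Sobolev and Mat\'ern kernels, we prove that no undersmoothing is needed. At a training time of order $(n/\log n)^{1/s}$, the band is asymptotically exact uniformly over the source ball, with polynomially small coverage error. Its width is then of order $(\log n/n)^{(s\beta-1)/(2s\beta)}$, which we show is the exact minimax rate. Coverage has a sharp threshold: it tends to the nominal level if the bias fits inside the band with a margin, and to zero if the bias exceeds the band by a margin. A counterexample shows that these conclusions fail for general kernels. For general kernels we prove exactness with undersmoothing, without assuming that the embedding index equals $1/\beta$, and we give a data-driven stopping rule that attains the optimal estimation rate.
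\end{abstract}

\section{Introduction}

Kernel methods estimate a regression function by an element of a reproducing kernel Hilbert space (RKHS), and their mean squared error is well understood \citep{CD07,FS20}. A confidence band asks for more. The error must be controlled at all points at once, and the distribution of its maximum must be approximated.

This paper concerns kernel gradient flow, which runs gradient flow or gradient descent on the squared loss in the RKHS and stops at a time $t$ \citep{YRC07}. Longer training reduces the bias and widens the band. The usual route to exact coverage is to \emph{undersmooth}, that is, to train until the bias is negligible.

The closest work is \citet{CCL26}. For eigenvalues of order $i^{-\beta}$ and a target with source condition $s$, they bound the supremum-norm error by $n^{-(s\beta-1)/(2s\beta)+\epsilon}$ and prove the lower bound $n^{-(s\beta-1)/(2s\beta)}$. Their main theorem says that a multiplier bootstrap band is asymptotically exact for $t\asymp n^\theta$ with $1/s<\theta<\beta$. Three questions remain. First, each of these bands is too wide by a power of $n$, and the exact minimax rate is not identified. Second, the theorem requires an embedding index equal to $1/\beta$, a pointwise lower bound on the variance, and homoscedastic noise. Third, the training time depends on the unknown $s$.

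Our results are the following.

\medskip\noindent\textbf{(I) The exact supremum-norm rate.}
If the spectral function of the kernel grows at most like $u^\alpha$ (Assumption~\ref{as:growth}), kernel gradient flow attains the rate $(\log n/n)^{(s-\alpha)/(2s)}$, and it does so with a stopping rule that does not use $s$ (Corollary~\ref{cor:rate}). For $\alpha=1/\beta$ we prove a matching lower bound, including the logarithm, for estimators and for bands (Theorem~\ref{thm:lower}). Every value in $(1/\beta,1)$ also occurs as an embedding index, and it is then this index that determines the minimax exponent (Proposition~\ref{prop:ex}).

\medskip\noindent\textbf{(II) Exact coverage at the minimax width.}
Suppose the eigenspaces satisfy a Bernstein-type inequality, as they do for Sobolev and Mat\'ern kernels. Then the bootstrap band is exact at the rate-optimal training time, with no bias correction and no enlargement (Theorem~\ref{thm:main}). The bias may be as large as a fixed fraction of the band, and we find the threshold at which coverage collapses.

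\medskip\noindent\textbf{(III) General kernels.}
The statement in (II) is false under the assumptions of \citet{CCL26} alone, for every $s$ (Theorem~\ref{thm:counter}). With undersmoothing, exactness holds without the three restrictions listed above. Logarithmic undersmoothing suffices when the spectral function has exact polynomial order (Theorem~\ref{thm:general}).

\subsection{Related works}

Supremum-norm bounds for kernel ridge regression appear in \citet{YBP17}, \citet{FS20} and \citet{Pen26}. \citet{TZ24} obtain the rate with the exact logarithm when the RKHS is a Sobolev space containing the target; for Sobolev balls the minimax rate is classical \citep{Nem00}. \citet{HL26} treat H\"older balls. The lower bound of \citet{CCL26} builds on \citet{CLW23} and has no logarithmic factor. Lepski's method \citep{Lep91} was applied to spectral algorithms in Hilbert norms by \citet{Muc18}.

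The bootstrap construction and the Gaussian approximation tools that we use are due to \citet{CCK14,CCK15,CCK17}. \citet{SV23} construct confidence sets of nearly minimax size for kernel ridge regression. Besides undersmoothing, bias has been handled by estimating it \citep{CCF18}, or by giving up coverage on a small set of points \citep{HH13,CLM14}. We keep coverage at every point, and use that the bias over an ellipsoid can be large only on a small set. That a few moderate shifts do not affect a Gaussian maximum is familiar from sparse detection \citep{DJ04}. To our knowledge, its consequence for bands in Theorem~\ref{thm:main} is new. The obstruction to adaptive bands goes back to \citet{Low97}; see also \citet{GW08}.

\section{Background}

\subsection{The regression problem}

We observe $n$ i.i.d.\ pairs $\D_n=\{(x_j,y_j)\}_{j=1}^n$ with $y_j=f^*(x_j)+\varepsilon_j$. The law $\mu$ of $x_j$ has compact support $\X\subset\R^d$, and $L^2$ means $L^2(\mu)$. Positive constants $c,C$ may change from line to line and do not depend on $n$ or $t$.

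\begin{assumption}[Noise]\label{as:noise}
$\E[\varepsilon|x]=0$ and $\E[|\varepsilon|^m|x]\le\frac12m!\,\sigma^2L^{m-2}$ for all integers $m\ge2$.
\end{assumption}

\subsection{Reproducing kernel Hilbert space}

Let $k\not\equiv0$ be a positive semidefinite kernel on $\X$ with $k(x,x)\le\kappa^2$. Write $\H$ for its RKHS and $k_x=k(x,\cdot)$.

\begin{assumption}[H\"older continuity]\label{as:holder}
$\|k_x-k_y\|_\H\le L_k|x-y|^h$ for some $h>0$.
\end{assumption}

The operator $Tf=\int k_xf(x)\,d\mu(x)$ has positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ with continuous, $L^2$-orthonormal eigenfunctions $e_i$. The functions $\sqrt{\lambda_i}e_i$ form an orthonormal basis of $\H$. Define the spaces $E_u$ and the \emph{spectral function} $\Lambda_u$ by
\[
E_u=\mathrm{span}\{e_i:\lambda_i\ge1/u\},\qquad
\Lambda_u=\sup_{x}\sum_{\lambda_i\ge1/u}e_i(x)^2=\sup_{f\in E_u,\ \|f\|_{L^2}\le1}\|f\|_\infty^2 .
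\]
Integrating over $x$ shows that $\Lambda_u\ge\dim E_u$.

\subsection{Interpolation spaces}

The space $[\H]^s$ consists of the functions $f=\sum_if_ie_i$ with $\|f\|_{[\H]^s}^2=\sum_i\lambda_i^{-s}f_i^2<\infty$. Let $\B(R)$ be its ball of radius $R$.

\begin{assumption}[Source condition]\label{as:source}
$f^*\in\B(R)$.
\end{assumption}

\begin{assumption}[Spectral growth]\label{as:growth}
$\Lambda_u\le Mu^\alpha$ for all $u\ge1$, where $0<\alpha<\min\{s,1\}$.
\end{assumption}

The embedding index is $\alpha_0=\inf\{a>0:\sup_x\sum_i\lambda_i^ae_i(x)^2<\infty\}$. By Lemma~\ref{lem:det}(i), $\alpha_0=\limsup_{u\to\infty}\log\Lambda_u/\log u$. So Assumption~\ref{as:growth} holds for every $\alpha\in(\alpha_0,\min\{s,1\})$. For the standard kernels it also holds at $\alpha=\alpha_0$ (Section~\ref{sec:ex}). Under this assumption the series defining $f^*$ converges uniformly.

\subsection{Kernel gradient flow estimators}

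Let $T_Xf=\frac1n\sum_jf(x_j)k_{x_j}$. Both estimators have the form
\[
\hat f_t=\varphi_t(T_X)\,\frac1n\sum_{j=1}^ny_jk_{x_j},\qquad \varphi_t(z)=\frac{1-\psi_t(z)}z .
\]
The continuous flow has $\psi_t(z)=e^{-tz}$. The discrete flow has $\psi_t(z)=(1-\eta z)^{t/\eta}$, with a fixed learning rate $0<\eta\le\kappa^{-2}$ and times rounded up to multiples of $\eta$. All results hold for both. The population estimator is $f_t=f^*-\psi_t(T)f^*$. We put
\[
K_x=\varphi_t(T)k_x=\sum_i(1-\psi_t(\lambda_i))e_i(x)e_i,\qquad
U(x)=\frac1{\sqrt n}\sum_{j=1}^nK_x(x_j)\varepsilon_j .
\]

\section{The Minimax Rate in Supremum Norm}

For a constant $A>0$, write
\[
\topt=A\Big(\frac n{\log n}\Big)^{1/s},\qquad
\rho_n=\Big(\frac{\log n}n\Big)^{\frac{s-\alpha}{2s}},\qquad
\Delta_t=\sqrt{\frac{t^\alpha\log n}n},
\]
and let $\mathcal I_n$ be the interval $[\log n,\ (n/\log^6n)^{1/\alpha}]$.

\begin{theorem}[Upper bound]\label{thm:upper}
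Suppose Assumptions~\ref{as:noise}--\ref{as:growth} hold and let $p\ge1$. There is a constant $C_0$, independent of $s$ and $R$, such that for large $n$ and each $t\in\mathcal I_n$, with probability $1-O(n^{-p})$,
\[
\|\hat f_t-f_t\|_\infty\le C_0\Delta_t,\qquad \|f_t-f^*\|_\infty\le CRt^{-(s-\alpha)/2}.
\]
\end{theorem}

Take $C_0$ for $p=4+2/\alpha$, and let $\mathcal T=\mathcal I_n\cap\{\eta2^l:l\in\mathbb N\}$, with $\eta=1$ for the continuous flow. Lepski's rule is
\[
\hat t=\min\{t\in\mathcal T:\ \|\hat f_t-\hat f_u\|_\infty\le4C_0\Delta_u\text{ for all }u\in\mathcal T,\ u\ge t\}.
\]
It uses the constants of Assumptions~\ref{as:noise}, \ref{as:holder} and~\ref{as:growth}, but neither $s$ nor $R$.

\begin{corollary}[Best rate and adaptation]\label{cor:rate}
Under the same assumptions, both $t=\topt$ and $t=\hat t$ give $\sup_{f^*\in\B(R)}\E\|\hat f_t-f^*\|_\infty=O(\rho_n)$.
\end{corollary}

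Let $\mathcal R_n=\inf_{\hat f}\sup_{f^*\in\B(R)}\E\|\hat f-f^*\|_\infty$ be the minimax risk under $N(0,\sigma^2)$ noise independent of the design. A band is \emph{honest} at level $1-\delta$ if $\liminf_n\inf_{f^*\in\B(R)}\P(f^*\in\CB)\ge1-\delta$. Its \emph{width} is the supremum of the lengths of its intervals.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Suppose Assumptions~\ref{as:holder} and~\ref{as:growth} hold, the noise is $N(0,\sigma^2)$, and $\delta<1/2$. Let either
\[
\text{\rm(I)}\ \ \Gamma_n=\sqrt{\Lambda_{n^{1/s}}/n},\qquad\text{or}\qquad
\text{\rm(II)}\ \ \Gamma_n=\Big(\frac{\log n}n\Big)^{\frac{s\beta-1}{2s\beta}}\ \text{ and }\ \lambda_i\ge ci^{-\beta}.
\]
Then $\mathcal R_n\ge c\Gamma_n$ for large $n$. Moreover, when $f^*=0$, every honest band has width at least $c\Gamma_n$ with probability at least $(1-2\delta)/2$ for large $n$.
\end{theorem}

\begin{remark}
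If $\lambda_i\ge ci^{-\beta}$ and Assumption~\ref{as:growth} holds with $\alpha=1/\beta$, then $\mathcal R_n\asymp\rho_n$. Whenever $\alpha_0<\min\{s,1\}$, part (I) and Corollary~\ref{cor:rate} give $\limsup\log\mathcal R_n/\log n=-(s-\alpha_0)/(2s)$, whatever the eigenvalues. The bound on the width holds at $f^*=0$, which has every smoothness. So the estimator adapts to $s$, but no honest band does.
\end{remark}

Theorem~\ref{thm:upper} follows from a linearization that we also need for inference.

\begin{theorem}[Second-order estimate]\label{thm:lin}
Under the assumptions of Theorem~\ref{thm:upper}, for $t\in\mathcal I_n$, with probability $1-O(n^{-p})$,
\[
\|\hat f_t-f_t-n^{-1/2}U\|_\infty\le C\Delta_t\log^2t\,\big(\Delta_t+Rt^{-(\min\{s,2\}-\alpha)/2}\big).
\]
\end{theorem}

These results are proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Inference for Kernel Gradient Flow}

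From now on we also assume $\E[\varepsilon^2|x]\ge\underline\sigma^2>0$. The variance may depend on $x$. Fix $\delta\in(0,1)$.

\subsection{Quantities defining the band}

Let $\hat K_x=\varphi_t(T_X)k_x$ and $\hat\varepsilon_j=y_j-\hat f_t(x_j)$. Define
\[
C_t(x,y)=\E[K_x(x_1)K_y(x_1)\varepsilon_1^2],\qquad
\widehat C_t(x,y)=\frac1n\sum_j\hat K_x(x_j)\hat K_y(x_j)\hat\varepsilon_j^2 .
\]
For a fixed $\tau\in[0,1]$, set
\[
w(x)^2=\max\{C_t(x,x),\ \tau\sup_zC_t(z,z)\},
\]
and define $\hat w$ in the same way from $\widehat C_t$. Let $G$ be the centered Gaussian process with covariance $C_t$. With independent standard Gaussian multipliers $g_j$, let $\widehat G(x)=n^{-1/2}\sum_j\hat K_x(x_j)\hat\varepsilon_jg_j$. Finally, put
\[
Z=\|G/w\|_\infty,\qquad m_t=\E Z,\qquad \widehat Z=\|\widehat G/\hat w\|_\infty,\qquad b_t=\sqrt n\,(f^*-f_t)/w .
\]
Thus $b_t$ is the standardized bias. We will see that $m_t$ is within $O(1)$ of the critical value.

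\subsection{Simultaneous confidence band}

\begin{definition}
Let $\hat q$ be the $(1-\delta)$-quantile of $\widehat Z$ given $\D_n$. The band is
\[
\CB=\{(x,y):\ x\in\X,\ |y-\hat f_t(x)|\le\hat q\,\hat w(x)/\sqrt n\}.
\]
\end{definition}

For $\tau=0$ this is the band of \citet{CCL26}. In all statements below, \emph{either $\tau>0$, or $\tau=0$ and $\inf_xC_t(x,x)\ge ct^\alpha$}. The second alternative is their variance assumption. A positive $\tau$ makes it unnecessary. This matters for the kernel $\min(x,x')$, for which $C_t(0,0)=0$.

\begin{assumption}[Bernstein-type regularity]\label{as:reg}
There are $d_0>0$ and $\gamma\in(0,1]$ such that every ball of radius $\varrho\le1$ centered in $\X$ has $\mu$-measure at least $c\varrho^{d_0}$, and
\[
|f(x)-f(y)|\le Cu^{\alpha/2}\big(u^{\alpha/d_0}|x-y|\big)^\gamma\|f\|_{L^2}\qquad(u\ge1,\ f\in E_u).
\]
\end{assumption}

Section~\ref{sec:ex} verifies this assumption for Sobolev-type kernels. Our main result is the following.

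\begin{theorem}[Exact coverage at the minimax width]\label{thm:main}
Suppose $\lambda_i\ge ci^{-\beta}$ and Assumptions~\ref{as:noise}--\ref{as:reg} hold with $\alpha=1/\beta$.

\smallskip\noindent{\rm(I)} Let $A>0$, $\vartheta\in(0,1)$, and $\topt\le t\le n^\theta$ with $\theta<\beta$. Uniformly over $f^*\in\B(R)$,
\[
\P(f^*\in\CB)=\begin{cases}1-\delta+O(n^{-c})&\text{if }\|b_t\|_\infty\le(1-\vartheta)m_t,\\ O(n^{-c})&\text{if }\|b_t\|_\infty\ge(1+\vartheta)m_t.\end{cases}
\]
{\rm(II)} There is $A_0$, independent of $R$, such that for $t=\topt$ with $A\ge A_0R^{2/s}$,
\[
\sup_{f^*\in\B(R)}\big|\P(f^*\in\CB)-(1-\delta)\big|=O(n^{-c}),
\]
and the width is $O\big((\log n/n)^{\frac{s\beta-1}{2s\beta}}\big)$ with probability $1-O(n^{-c})$.

\smallskip\noindent{\rm(III)} For each fixed $f^*\in[\H]^s$, the coverage and width statements in {\rm(II)} hold at $f^*$ for every $A>0$.
\end{theorem}

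By Theorem~\ref{thm:lower}, no honest band has width of smaller order. One would like Theorem~\ref{thm:main} to hold without Assumption~\ref{as:reg}. It does not.

\begin{theorem}[Counterexample]\label{thm:counter}
For every $\beta>1$ there is a H\"older kernel on $[0,1]^2$, with uniform design and $N(0,1)$ noise, that satisfies $\lambda_i\asymp i^{-\beta}$, $\Lambda_u\asymp u^{1/\beta}$ and $\inf_xC_t(x,x)\ge ct^{1/\beta}$, and has the following property. For all $s>1/\beta$, $R>0$, $A>0$ and $\tau\in[0,1]$, the band at $t=\topt$ satisfies
\[
\inf_{f^*\in\B(R)}\P(f^*\in\CB)\to0 .
\]
\end{theorem}

For general kernels one must therefore undersmooth or enlarge this band. A small amount of either is enough.

\begin{theorem}[General kernels]\label{thm:general}
Suppose Assumptions~\ref{as:noise}--\ref{as:source} hold and $\Lambda_u=u^{\alpha+o(1)}$ with $0\le\alpha<\min\{s,1\}$. Let $\topt\le t\le n^\theta$ with $\alpha\theta<1$. The following hold uniformly over $f^*\in\B(R)$.

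\smallskip\noindent{\rm(I)} If $t\ge n^{\theta'}$ with $\theta'>1/s$, then $\P(f^*\in\CB)=1-\delta+O(n^{-c})$.

\smallskip\noindent{\rm(II)} If $\Lambda_u\asymp u^\alpha$ with $\alpha>0$, then $\P(f^*\in\CB)=1-\delta+O\big((nt^{-s}\log^2n)^{1/4}+n^{-c}\big)$, and the width is $O(\Delta_t)$ with probability $1-O(n^{-c})$.

\smallskip\noindent{\rm(III)} In the setting of {\rm(II)}, fix $\vartheta>0$ and replace $\hat q$ by $\hat q+\vartheta\sqrt{\log n}$. For $t=\topt$ with $A$ large enough, with probability $1-O(n^{-c})$ this band contains $f^*$ and has width $O(\rho_n)$.
\end{theorem}

\begin{remark}
The hypotheses of \citet{CCL26} imply $\Lambda_u=u^{1/\beta+o(1)}$, so part (I) recovers their main theorem. It also covers embedding indices above $1/\beta$, and the Gaussian kernel. Part (II) gives exact coverage with width $\rho_n(\ell_n\log^3n)^{\alpha/(2s)}$, where $\ell_n\to\infty$ arbitrarily slowly.
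\end{remark}

\subsection{Sketch of proof}

Put $V=U/w$. The band covers $f^*$ essentially when $\|V-b_t\|_\infty\le\hat q$, whereas the bootstrap estimates the law of $\|V\|_\infty$. If $b_t$ is uniformly small, anti-concentration finishes the proof. This gives Theorem~\ref{thm:general}.

At $t=\topt$ the bias can be of order $\sqrt{\log n}$, as large as $\|V\|_\infty$. But the source condition also gives $\|b_t\|_{L^2}^2=O(t^{-\alpha}\log n)$. Under Assumption~\ref{as:reg}, the set where $|b_t|>n^{-\nu}$ is then covered by $n^{O(\nu)}$ balls on which $V$ is almost constant. On this set $|V|$ is only $O(\sqrt{\nu\log n})$. So either the bias leaves the band by itself, or the maximum is attained where the bias is negligible. Full proofs are in Appendix~\ref{app:inf}.

\section{Examples}\label{sec:ex}

\subsection{Sobolev-type kernels}

Let $\X$ be the closure of a bounded Lipschitz domain, or a closed smooth manifold, of dimension $d_0$. Let $\mu$ have a density bounded above and below. Suppose $\H$ embeds continuously in the Sobolev space $H^\ell(\X)$, where $\ell>d_0/2$. For $0\le\gamma<\min\{1,\ell-d_0/2\}$, the Gagliardo--Nirenberg inequality reads
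\[
\|f\|_{C^\gamma}\le C\|f\|_{L^2}^{1-a}\|f\|_{H^\ell}^a,\qquad a=\frac{d_0+2\gamma}{2\ell}.
\]
Every $f\in E_u$ has $\|f\|_\H\le\sqrt u\,\|f\|_{L^2}$. This gives the bounds in Assumptions~\ref{as:growth} and~\ref{as:reg} with $\alpha=d_0/(2\ell)$, and Assumption~\ref{as:holder} follows from the embedding. If $\H$ has finite codimension in $H^\ell$, with an equivalent norm, then $\lambda_i\asymp i^{-1/\alpha}$ \citep{ET96}.

Theorem~\ref{thm:main} therefore applies, for all $s>1/\beta$, to Mat\'ern kernels, their periodic versions, the kernel $\min(x,x')$, and inner-product kernels on $\mathbb S^{d_0}$ whose degree-$j$ eigenvalue is of order $j^{-d_0\beta}$. The Gaussian RKHS embeds in every $H^\ell$, so Theorem~\ref{thm:general}(I) applies to it with $\alpha=0$.

\subsection{Kernels with a larger embedding index}

\citet{CCL26} note that they know no RKHS with $\alpha_0\ne1/\beta$. Since leverage grows where the design density is small \citep{PBV18}, a vanishing density provides one. Take $k(x,x')=1+\min(x,x')$ on $[0,1]$ and $d\mu=2x\,dx$. Comparing $\mu$ with Lebesgue measure on $[0,1]$ and on $[\frac12,1]$, the min--max principle gives $\beta=2$. The function $f(x)=(1-t^{1/3}x)_+$ has $f(0)=1$ and $\|f\|_{L^2}^2+t^{-1}\|f\|_\H^2\le3t^{-2/3}$. By Lemma~\ref{lem:det}(ii), $\alpha_0\ge2/3$.

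The next family realizes every index. Fix $\beta>1$, $\alpha\in[1/\beta,1)$ and $\varsigma\in\{0,1/(2\alpha\beta)\}$. Choose disjoint intervals $I_{l,j}\subset[0,1]$ of length $2^{-l}/8$, for $l\ge1$ and $1\le j\le2^{\varsigma l}$. Let $\omega_{l,j}$ be one period of a sine wave on $I_{l,j}$, extended by zero and normalized in $L^2$. On $[0,1]^2$ with the uniform design, let
\begin{equation}\label{eq:kernel}
k\big((x,y),(x',y')\big)=2\sum_{j\ge1}j^{-\beta}\cos2\pi j(x-x')+\sum_{l,j}2^{-l/\alpha}\omega_{l,j}(y)\omega_{l,j}(y').
\end{equation}
This is a Mercer expansion, and $\|\omega_{l,j}\|_\infty^2=2^{l+4}$. Counting eigenvalues and using the disjoint supports gives $\lambda_i\asymp i^{-\beta}$ and $\Lambda_u\asymp u^\alpha$. Assumption~\ref{as:holder} holds because $\sum_j(\omega_{l,j}(y)-\omega_{l,j}(y'))^2\le C2^l\min\{1,2^l|y-y'|\}^2$, $\alpha<1$ and $\beta>1$.

\begin{proposition}\label{prop:ex}
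Let $1/\beta<\alpha<\min\{s,1\}$. The kernel \eqref{eq:kernel} has $\mathcal R_n\asymp\rho_n$ if $\varsigma>0$, and $\mathcal R_n\asymp n^{-(s-\alpha)/(2s)}$ if $\varsigma=0$.
\end{proposition}

So neither Corollary~\ref{cor:rate} nor Theorem~\ref{thm:lower}(I) can be improved in terms of $\alpha$ and $\beta$ alone. The kernel in Theorem~\ref{thm:counter} is \eqref{eq:kernel} with $\alpha=1/\beta$ and $\varsigma=0$.

\section{Discussion and Conclusion}

For Sobolev-type kernels, the bootstrap band has exact coverage and minimax width at the same training time. For general kernels it need not, but a logarithmic adjustment restores exact coverage when $\Lambda_u\asymp u^\alpha$. Some questions remain open.
\begin{enumerate}
\item Assumption~\ref{as:reg} is sufficient and cannot simply be deleted, but we do not characterize the kernels for which Theorem~\ref{thm:main} holds.
\item We do not know the least undersmoothing that works for all kernels with $\Lambda_u\asymp u^\alpha$. Theorems~\ref{thm:counter} and~\ref{thm:general} leave a factor $\log^3n$ in $t^s$ undecided.
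\item The band uses $s$, and uniform exactness also uses a bound on $R$. By Theorem~\ref{thm:lower}, adaptation requires a smaller class of targets, such as the self-similar functions of \citet{GN10} and \citet{Bul12}. We do not treat such classes.
\end{enumerate}

\appendix

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lin} and Corollary~\ref{cor:rate}}\label{app:upper}

Here $t\in\mathcal I_n$ and $n$ is large, so $\Delta_t\le\log^{-5/2}n$. ``With high probability'' means with probability $1-O(n^{-p})$ for any prescribed $p$. Put $\lambda=1/t$, $T_\lambda=T+\lambda$ and $T_{X\lambda}=T_X+\lambda$, as operators on $\H$. For $f\in\H$ and an operator $Q$, write
\[
\|f\|_t^2=\|T_\lambda^{1/2}f\|_\H^2=\|f\|_{L^2}^2+\lambda\|f\|_\H^2,\qquad
\|Q\|_t=\|T_\lambda^{1/2}QT_\lambda^{1/2}\|,\qquad
\|f\|_n^2=\frac1n\sum_jf(x_j)^2 .
\]
On $[0,\kappa^2]$, which contains the spectra of $T$ and $T_X$, both flows satisfy
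\begin{equation}\label{eq:filter}
0\le\psi_t(z)\le e^{-tz},\qquad 1-\psi_t(z)\le\min\{1,tz\},\qquad \varphi_t(z)\le\frac2{z+\lambda}.
\end{equation}

\subsection{Bias term}

Write $f^*=\sum_if_ie_i$, $r=f^*-f_t$ and $R_t^2=\sum_i(t+\lambda_i^{-1})^s\psi_t(\lambda_i)^2f_i^2$. By \eqref{eq:filter}, $R_t\le CR$. By dominated convergence, $R_t\to0$ as $t\to\infty$ for each fixed $f^*$.

\begin{lemma}\label{lem:det}
{\rm(i)} If $\sum_{\lambda_i\ge1/u}a_i^2\le Bu^a$ for all $u\ge1$, and $q>a\ge0$, then $\sum_i\min\{1,t\lambda_i\}^qa_i^2\le CBt^a$ for all $t\ge1$.

\noindent{\rm(ii)} $\|T_\lambda^{-1/2}k_x\|_\H\le Ct^{\alpha/2}$. Hence $\|f\|_\infty\le Ct^{\alpha/2}\|f\|_t$ and $\|Qk_x\|_t\le Ct^{\alpha/2}\|Q\|_t$.

\noindent{\rm(iii)} $\|r\|_{L^2}\le R_tt^{-s/2}$, $\|r\|_\infty\le CR_tt^{-(s-\alpha)/2}$ and $\|T_\lambda^{-1/2}f_t\|_\H\le CRt^{1-\min\{s,2\}/2}$.
\end{lemma}

\begin{proof}
Grouping the terms with $2^{-j-1}\le t\lambda_i<2^{-j}$ bounds the sum in (i) by $Bt^a+\sum_{j\ge0}2^{-jq}B(2^{j+1}t)^a$. For (ii), $\|T_\lambda^{-1/2}k_x\|_\H^2=\sum_i\frac{\lambda_i}{\lambda_i+\lambda}e_i(x)^2$, and (i) applies with $q=1$. The first bound in (iii) is immediate. Cauchy--Schwarz gives
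\begin{equation}\label{eq:cs}
r(x)^2\le R_t^2\,t^{-s}\sum_i\min\{1,t\lambda_i\}^se_i(x)^2,
\end{equation}
and (i) with $q=s$ gives the second bound. Finally,
\[
\|T_\lambda^{-1/2}f_t\|_\H^2=\sum_i\frac{(1-\psi_t(\lambda_i))^2f_i^2}{\lambda_i(\lambda_i+\lambda)}\le4R^2\sup_i\frac{\lambda_i^s}{(\lambda_i+\lambda)^2}\le CR^2t^{2-\min\{s,2\}}.\qedhere
\]
\end{proof}

\subsection{Operator estimates}

Perturbation bounds like those in (ii) below were obtained by contour integration in \citet{LGSL24}. We use Duhamel's formula instead.

\begin{lemma}\label{lem:op}
{\rm(i)} Let $a_j=a(x_j,\varepsilon_j)\in[0,1]$. With high probability,
\[
\Big\|T_\lambda^{-1/2}\Big(\frac1n\sum_ja_jk_{x_j}\otimes k_{x_j}-\E[a_1k_{x_1}\otimes k_{x_1}]\Big)T_\lambda^{-1/2}\Big\|\le C\Delta_t .
\]
{\rm(ii)} Let $\Omega$ be this event for $a\equiv1$. On $\Omega$ we have $\|f\|_n\le2\|f\|_t$ for all $f\in\H$, $\|\varphi_t(T_X)\|_t\le4$, and
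\[
\|\psi_t(T_X)-\psi_t(T)\|_t\le C\Delta_t\frac{\log t}t,\qquad
\|\varphi_t(T_X)-\varphi_t(T)\|_t\le C\Delta_t\log^2t .
\]
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:det}(ii), the centered summands have norm at most $Ct^\alpha$. Their second moment is dominated by $W=Ct^\alpha TT_\lambda^{-1}$, and $\mathrm{tr}\,W/\|W\|\le Ct^\alpha$. Apply Lemma~\ref{lem:conc}(iii).

(ii) On $\Omega$, $\frac12T_\lambda\preceq T_{X\lambda}\preceq\frac32T_\lambda$. With \eqref{eq:filter} this gives the first two claims. For the continuous flow and $0\le v\le t$,
\[
\psi_v(T_X)-\psi_v(T)=-\int_0^v\psi_u(T_X)(T_X-T)\psi_{v-u}(T)\,du .
\]
We have $\|T_\lambda^{1/2}T_{X\lambda}^{-1/2}\|\le\sqrt2$ and $\|T_{X\lambda}^{-1/2}(T_X-T)T_\lambda^{-1/2}\|\le C\Delta_t$. Also $(z+\lambda)\psi_u(z)\le C/(1+u)$ for $u\le t$. Therefore
\[
\|\psi_v(T_X)-\psi_v(T)\|_t\le C\Delta_t\int_0^v\frac{du}{(1+u)(1+v-u)}\le C\Delta_t\frac{\log(2+v)}{1+v}.
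\]
Take $v=t$ for the third claim, and use $\varphi_t=\int_0^t\psi_v\,dv$ for the fourth. For the discrete flow and $v=m\eta$, replace the two integral identities by
\[
\psi_v(T_X)-\psi_v(T)=-\eta\sum_{j=0}^{m-1}\psi_{j\eta}(T_X)(T_X-T)\psi_{(m-1-j)\eta}(T),\qquad \varphi_t=\eta\sum_{0\le j<t/\eta}\psi_{j\eta}.
\]
The resulting sums obey the same bounds.
\end{proof}

\subsection{Variance term}

\begin{lemma}\label{lem:noise}
Let $Q$ be a self-adjoint operator depending only on the design, with $\|Q\|\le2t$, and let $F=n^{-1/2}\sum_j\varepsilon_jQk_{x_j}$. For a design in $\Omega$, $g\in\H$ and $0<u\le n/t^\alpha$,
\begin{equation}\label{eq:point}
\P\big(|\langle F,g\rangle_\H|>C\|Qg\|_t\sqrt u\ \big|\ x_1,\dots,x_n\big)\le2e^{-u}.
\end{equation}
Moreover, with high probability, $\|F\|_\infty\le C\sqrt{\log n}\,\sup_x\|Qk_x\|_t+n^{-2}$.
\end{lemma}

\begin{proof}
We have $\langle F,g\rangle_\H=n^{-1/2}\sum_j\varepsilon_j(Qg)(x_j)$, with $\|Qg\|_n\le2\|Qg\|_t$ and $\|Qg\|_\infty\le Ct^{\alpha/2}\|Qg\|_t$. So \eqref{eq:point} is Lemma~\ref{lem:conc}(i). With high probability $\max_j|\varepsilon_j|\le C\log n$, and then $\|F\|_\H\le n^C$. Since $|F(x)-F(y)|\le L_k\|F\|_\H|x-y|^h$, it suffices to bound $F$ on a net with polynomially many points. Apply \eqref{eq:point} with $g=k_x$ and $u=C\log n$.
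\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $\xi=\frac1n\sum_j\varepsilon_jk_{x_j}$, $\zeta=\frac1n\sum_jr(x_j)k_{x_j}-Tr$ and $Q=\varphi_t(T_X)-\varphi_t(T)$. Substitute $y_j=f_t(x_j)+r(x_j)+\varepsilon_j$ in $\hat f_t$, and use $\psi_t(T)f_t=\varphi_t(T)Tr$ and $\varphi_t(T)\xi=n^{-1/2}U$. This gives
\begin{equation}\label{eq:dec}
\hat f_t-f_t-n^{-1/2}U=Q\xi+\varphi_t(T_X)\zeta+QTr-\big(\psi_t(T_X)-\psi_t(T)\big)f_t .
\end{equation}
By Lemmas~\ref{lem:det}--\ref{lem:noise}, $\|Q\xi\|_\infty\le C\Delta_t^2\log^2t$ with high probability.

For the other terms we use $\|Q'g\|_\infty\le Ct^{\alpha/2}\|Q'\|_t\|T_\lambda^{-1/2}g\|_\H$, valid for any operator $Q'$. The vector $r(x_1)T_\lambda^{-1/2}k_{x_1}$ has norm at most $CRt^{\alpha-s/2}$ and second moment at most $CR^2t^{\alpha-s}$. By Lemma~\ref{lem:conc}(ii), $\|T_\lambda^{-1/2}\zeta\|_\H\le CR\Delta_tt^{-s/2}$ with high probability. Also $\|T_\lambda^{-1/2}Tr\|_\H\le\|r\|_{L^2}$. By Lemmas~\ref{lem:det}(iii) and~\ref{lem:op}(ii), each of the last three terms in \eqref{eq:dec} is therefore at most $CR\Delta_t(\log^2t)\,t^{-(\min\{s,2\}-\alpha)/2}$ in supremum norm.
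\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:noise} with $Q=\varphi_t(T)$ gives $n^{-1/2}\|U\|_\infty\le C\Delta_t$, with $C$ independent of $s$ and $R$. The remainder in Theorem~\ref{thm:lin} is $o(\Delta_t)$, uniformly over $t\in\mathcal I_n$. The bias bound is Lemma~\ref{lem:det}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
For $\topt$, both bounds in Theorem~\ref{thm:upper} are $O(\rho_n)$. For $\hat t$, work on the event that the theorem holds at all points of $\mathcal T$. Let $t^*$ be the first point of $\mathcal T$ at which the bias bound is at most $C_0\Delta_{t^*}$. Then $t^*\asymp\topt$, and $\|\hat f_u-f^*\|_\infty\le2C_0\Delta_u$ for all $u\ge t^*$ in $\mathcal T$. Hence $\hat t\le t^*$, and $\|\hat f_{\hat t}-f^*\|_\infty\le6C_0\Delta_{t^*}=O(\rho_n)$.

On the exceptional event use $\|\hat f_t\|_\infty\le\kappa^2n^{1/\alpha}\cdot\frac1n\sum_j|y_j|$, which holds for all $t\in\mathcal I_n$. By Cauchy--Schwarz and the choice of $p$, this event contributes $O(1/n)$ to the risk.
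\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:ex}}\label{app:lower}

Let $N=\dim E_t$ and $\Phi(x)=(e_1(x),\dots,e_N(x))$. The following greedy choice replaces the localized bump functions of the classical argument.

\begin{lemma}\label{lem:greedy}
Let $J=\lfloor N/2\rfloor$. There are points $z_1,\dots,z_J\in\X$ and orthonormal vectors $u_1,\dots,u_J\in\R^N$ with $u_j\cdot\Phi(z_j)\ge\sqrt{N/2}$, and $u_j\cdot\Phi(z_i)=0$ for $i<j$.
\end{lemma}

\begin{proof}
Let $P_j$ project onto the orthogonal complement of $\Phi(z_1),\dots,\Phi(z_{j-1})$. Then $\int|P_j\Phi|^2d\mu=\mathrm{tr}\,P_j\ge N/2$. Choose $z_j$ with $|P_j\Phi(z_j)|^2\ge N/2$, and let $u_j=P_j\Phi(z_j)/|P_j\Phi(z_j)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\P_f$ be the law of the data when $f^*=f$. Suppose $\phi_1,\dots,\phi_J\in\B(R)$ satisfy $\|\phi_j\|_\infty\ge\Gamma$. Suppose also that the mixture $\bar\P=J^{-1}\sum_j\P_{\phi_j}$ is within $\pi=(1-2\delta)/4$ of $\P_0$ in total variation. For any estimator,
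\[
\P_0(\|\hat f\|_\infty\ge\Gamma/2)+\bar\P(\|\hat f\|_\infty<\Gamma/2)\ge1-\pi,
\]
so $\mathcal R_n\ge(1-\pi)\Gamma/4$. An honest band contains both $0$ and some $\phi_j$ with $\P_0$-probability at least $1-2\delta-\pi-o(1)$, and its width is then at least $\Gamma$. It remains to construct the $\phi_j$.

(I) Let $t=n^{1/s}$, and take $\phi\in E_t$ with $\|\phi\|_{L^2}=1$ and $\|\phi\|_\infty^2=\Lambda_t$. Put $\phi_1=v\sigma n^{-1/2}\phi$. Then $\|\phi_1\|_{[\H]^s}\le v\sigma$, and the Kullback--Leibler divergence of $\P_{\phi_1}$ from $\P_0$ is $v^2/2$. Choose $v$ small and use Pinsker's inequality.

(II) Let $\nu>0$, $a^2=\nu\sigma^2\log n/n$ and $t=(R/a)^{2/s}$. Suppose $E_t$ contains $J\ge n^{2\nu}$ orthonormal functions, and let $\phi_j$ be $a$ times these. Then $\phi_j\in\B(R)$ and $\|\phi_j\|_\infty\le\sqrt MRt^{-(s-\alpha)/2}=O(n^{-c})$. Let $L_j=d\P_{\phi_j}/d\P_0$. Using $e^z\le1+z+z^2$ for $|z|\le1$,
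\[
\E_0L_iL_j=\Big(\int e^{\phi_i\phi_j/\sigma^2}d\mu\Big)^n
\le\exp\Big(\frac{n\langle\phi_i,\phi_j\rangle_{L^2}}{\sigma^2}+\frac{na^2\|\phi_j\|_\infty^2}{\sigma^4}\Big).
\]
The last term in the exponent is $o(1)$. Hence $1+\chi^2(\bar\P,\P_0)\le e^{o(1)}(1+n^\nu/J)\to1$.

Since $N\ge ct^{1/\beta}$, we may take $\nu=1/(3s\beta)$ and the functions $u_j\cdot\Phi$ from Lemma~\ref{lem:greedy}. Then $\Gamma=a\sqrt{N/2}\ge c\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $\varsigma>0$. In the proof of (II), use the functions $\omega_{l,j}$ for the largest $l$ with $2^l\le t^\alpha$. Their number is of order $t^{1/(2\beta)}$, and their supremum norms are of order $t^{\alpha/2}$. With $\nu=1/(5s\beta)$ we get $\mathcal R_n\ge c\rho_n$. Corollary~\ref{cor:rate} gives the upper bound.

Let $\varsigma=0$, and write $\omega_l=\omega_{l,1}$. The lower bound is Theorem~\ref{thm:lower}(I). Split $U=U_1(x)+U_2(y)$ according to the two sums in \eqref{eq:kernel}. For every $t\ge1$,
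\begin{equation}\label{eq:U2}
\E\|U_2\|_\infty\le\sigma\sum_l\min\{1,t2^{-l/\alpha}\}\|\omega_l\|_\infty\le Ct^{\alpha/2}.
\end{equation}
Take $t=n^{1/s}$. Lemma~\ref{lem:noise}, with $Q$ the Fourier part of $\varphi_t(T)$, gives $\|U_1\|_\infty\le C\sqrt{t^{1/\beta}\log n}=o(t^{\alpha/2})$ with high probability. The remainder in Theorem~\ref{thm:lin} is $o(\sqrt{t^\alpha/n})$, and the bias is $O(\sqrt{t^\alpha/n})$. The exceptional event is handled as in Corollary~\ref{cor:rate}. So the risk is $O(\sqrt{t^\alpha/n})$, as claimed.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:counter} and~\ref{thm:general}}\label{app:inf}

We work under the hypotheses in the first two sentences of Theorem~\ref{thm:general}. They hold in all three theorems. Call a quantity \emph{negligible} if it is $O(n^{-c})$ for some $c>0$, uniformly in $f^*$ and $t$. Appendix~\ref{app:upper} applies with every exponent slightly above $\alpha$, so its bounds hold with $\alpha$ up to factors $n^{o(1)}$. In particular $\Delta_t$ and $t^{-(\min\{s,2\}-\alpha)/2}$ are negligible, even after multiplication by such factors.

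By \eqref{eq:filter}, $\sup_xC_t(x,x)\ge\underline\sigma^2(1-e^{-1})^2\Lambda_t$. Also $C_t(x,x)\le\sigma^2\|K_x\|_t^2$. With our convention on $\tau$, this gives, uniformly in $x$,
\begin{equation}\label{eq:w}
w(x)^2=t^{\alpha+o(1)},\qquad\text{and}\qquad w(x)^2\asymp t^\alpha\ \text{ if }\Lambda_u\asymp u^\alpha,\ \alpha>0 .
\end{equation}

\subsection{Gaussian and bootstrap approximation}

\begin{proposition}\label{prop:approx}
{\rm(a)} Outside an event of negligible probability, $\|\hat w/w-1\|_\infty$ and $\|\sqrt n(\hat f_t-f_t)/w-V\|_\infty$ are negligible.

\noindent{\rm(b)} $m_t\le C\sqrt{\log n}$ and $\P(|Z-m_t|>u)\le2e^{-u^2/2}$. For $v\ge1/n$, $\sup_a\P(|Z-a|\le v)\le C\sqrt{v\log n}$.

\noindent{\rm(c)} $\sup_a|\P(\|V\|_\infty\le a)-\P(Z\le a)|$ is negligible.

\noindent{\rm(d)} Outside an event of negligible probability, $\sup_a|\P(\widehat Z\le a|\D_n)-\P(Z\le a)|$ is negligible.
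\end{proposition}

\begin{proof}
(a) The second claim follows from Theorem~\ref{thm:lin} and \eqref{eq:w}. For the first, let $\widetilde C(x,y)=\frac1n\sum_jK_x(x_j)K_y(x_j)\varepsilon_j^2$. With high probability $\max_j|\varepsilon_j|\le C_1\log n$. By Lemma~\ref{lem:op}(ii) and Theorem~\ref{thm:upper},
\[
\|\hat K_x\hat\varepsilon-K_x\varepsilon\|_n\le\|\hat K_x\|_n\|\hat f_t-f^*\|_\infty+C_1\log n\,\|\hat K_x-K_x\|_n\le t^{\alpha/2}n^{-c}.
\]
Also $\|K_x\varepsilon\|_n\le t^{\alpha/2+o(1)}$. So $t^{-\alpha}\|\widehat C_t-\widetilde C\|_\infty$ is negligible.

Next apply Lemma~\ref{lem:op}(i) with $a=\varepsilon^2\mathbf 1\{|\varepsilon|\le C_1\log n\}/(C_1\log n)^2$, and test the operator against $K_x$ and $K_y$. For large $C_1$, the truncation changes the mean by at most $\|K_x\|_t\|K_y\|_t/n$. Hence
\[
|\widetilde C(x,y)-C_t(x,y)|\le n^{o(1)}(\Delta_t+1/n)\|K_x\|_t\|K_y\|_t .
\]
Together with \eqref{eq:w}, these bounds show that with high probability
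\begin{equation}\label{eq:cov}
\sup_{x,y}\frac{|\widehat C_t(x,y)-C_t(x,y)|}{w(x)w(y)}\quad\text{is negligible}.
\end{equation}
This proves (a).

\emph{Discretization.} Realize $G$ as the Gaussian element of $\H$ with the same covariance operator as $\varepsilon_1\varphi_t(T)k_{x_1}$. Then $\E\|G\|_\H^2=\E\|U\|_\H^2\le\sigma^2\kappa^2t^2$. With high probability, $\E[\|\widehat G\|_\H^2|\D_n]\le n^C$. Further, $|w(x)-w(y)|\le\sigma\kappa tL_k|x-y|^h$. So there is a net $\X_0$ with polynomially many points that has the following property. Restricting $\|G/w\|_\infty$, $\|V\|_\infty$ or $\|\widehat G/w\|_\infty$ to $\X_0$ changes it by at most $n^{-2}$ in (conditional) expectation, and hence by at most $1/n$ outside probability $1/n$. We include in $\X_0$ a maximizer of $C_t(x,x)$.

(b) The process $G/w$ has variance at most $1$, with equality at that maximizer. The first two claims follow from the bound for finite Gaussian maxima and Gaussian concentration. For the third, assume $v\le1$. Let $Z'$ be the maximum of $|G/w|$ over the points of $\X_0$ where its variance is at least $v$. Outside probability $1/n$, the maximum over the other points is at most $C\sqrt{v\log n}$. The point of variance one gives $\P(Z'\le C\sqrt{v\log n})\le C\sqrt{v\log n}$. So $|Z-Z'|\le1/n$ outside probability $C\sqrt{v\log n}$. Lemma~\ref{lem:gauss}(ii), applied to the coordinates and their negatives, gives $\P(|Z'-a|\le2v)\le C\sqrt{v\log n}$.

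(c) Let $\xi_j=(K_x(x_j)\varepsilon_j/w(x))_{x\in\X_0}$ and $B=1+\sup_x\|K_x\|_\infty/w(x)\le t^{\alpha/2+o(1)}$. Since $\|K_x\|_{L^2}\le w(x)/\underline\sigma$, Assumption~\ref{as:noise} gives $\E|\xi_{jx}|^{2+l}\le CB^l$ for $l=1,2$, and $\E e^{|\xi_{jx}|/(CB)}\le2$.

Let $g'_j$ and $g'$ be independent standard Gaussian vectors, and let $v\in(0,1)$. The vectors $\xi_j/v+g_j'$ satisfy Lemma~\ref{lem:gauss}(i) with $B_n=CB/v^3$. Since $B^2/n$ is negligible, so is the error in that lemma when $v$ is a sufficiently small negative power of $n$. Thus $V+vg'$ and $G/w+vg'$, restricted to $\X_0$, assign the same probabilities to cubes up to a negligible error. Outside probability $1/n$, $\max_x|vg'_x|\le Cv\sqrt{\log n}$. Part (b) removes this perturbation and the discretization error.

(d) Given the data, $\widehat G$ is centered Gaussian with covariance $\widehat C_t$. Apply Lemma~\ref{lem:gauss}(iii) in both directions to $\pm\widehat G/w$ and $\pm G/w$ on $\X_0$, with $v$ a small negative power of $n$. By \eqref{eq:cov} and (b), the claim holds with $\|\widehat G/w\|_\infty$ in place of $\widehat Z$. By (a), the ratio of these two variables differs negligibly from $1$. As $Z\le C\sqrt{\log n}$ outside probability $1/n$, one more use of (b) finishes the proof.
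\end{proof}

We now reduce coverage to the statistic $S=\|V-b_t\|_\infty$. Let $\pi_n=n^{-c}$ with $c$ small, and let $q_\pm$ be the $(1-\delta\pm\pi_n)$-quantiles of $Z$. By (b), $|q_\pm-m_t|\le C$ and $\P(Z\le q_\pm)=1-\delta+O(\pi_n)$. By (d), $q_-\le\hat q\le q_+$ outside negligible probability. By (a), outside negligible probability, $\sqrt n\|(\hat f_t-f^*)/\hat w\|_\infty$ differs from $S$ by at most a negligible multiple of $1+S$. Since $q_+\le C\sqrt{\log n}$, for $c$ small enough we obtain
\begin{equation}\label{eq:sandwich}
\P(S\le q_--\pi_n)-\pi_n\le\P(f^*\in\CB)\le\P(S\le q_++\pi_n)+\pi_n .
\end{equation}
Combining this with (b) and (c), for every deterministic $v\ge0$,
\begin{equation}\label{eq:red}
|\P(f^*\in\CB)-(1-\delta)|\le C\sqrt{v\log n}+\P\big(|S-\|V\|_\infty|>v\big)+O(n^{-c}).
\end{equation}
If $\Lambda_u\asymp u^\alpha$ with $\alpha>0$, then Lemma~\ref{lem:det}(iii) and \eqref{eq:w} give
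\begin{equation}\label{eq:bias}
\|b_t\|_\infty\le CR_t\sqrt{n/t^s}.
\end{equation}
In that case the width $2\hat q\|\hat w\|_\infty/\sqrt n$ is $O(\Delta_t)$ outside negligible probability.

\subsection{Proof of Theorem~\ref{thm:general}}

In (I), $\|b_t\|_\infty\le n^{o(1)}\sqrt{n/t^s}$ is negligible. Apply \eqref{eq:red} with $v=\|b_t\|_\infty$. By Proposition~\ref{prop:approx}, the Kolmogorov distance between the law of $\sqrt n\|(\hat f_t-f^*)/\hat w\|_\infty$ and the bootstrap law is then also negligible, outside negligible probability. This is the form of the statement in \citet{CCL26}.

Part (II) follows from \eqref{eq:red} and \eqref{eq:bias}. In (III), choose $A$ so that \eqref{eq:bias} is at most $\frac\vartheta2\sqrt{\log n}$. By (b) and (c), $S\le m_t+\frac{3\vartheta}4\sqrt{\log n}$ outside negligible probability, while $\hat q\ge m_t-C$. Now use (a). \qed

\subsection{Proof of Theorem~\ref{thm:main}}

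Here $\Lambda_u\ge\dim E_u\ge cu^\alpha$ for large $u$, so $w^2\asymp t^\alpha$.

\emph{Step 1: the size of $m_t$.} For distinct points $z_i,z_j$ from Lemma~\ref{lem:greedy},
\[
\E(G(z_i)-G(z_j))^2\ge\underline\sigma^2(1-e^{-1})^2|\Phi(z_i)-\Phi(z_j)|^2\ge cN\ge ct^\alpha .
\]
Sudakov's inequality (Lemma~\ref{lem:gauss}(iv)) and $\log t\ge(\log n)/(2s)$ give
\begin{equation}\label{eq:sud}
m_t\ge c_0\sqrt{\log n}
\end{equation}
for large $n$, with $c_0$ independent of $A$ and $R$.

\emph{Step 2: local regularity.} Assumption~\ref{as:reg} says that
\[
\sum_{\lambda_i\ge1/u}(e_i(x)-e_i(y))^2\le Cu^\alpha(u^{\alpha/d_0}|x-y|)^{2\gamma}.
\]
The left side is also at most $4Mu^\alpha$, so we may decrease $\gamma$ until $\alpha(1+2\gamma/d_0)<\min\{s,1\}$. Let $\tilde r=\sqrt n\,t^{-\alpha/2}r$, so that $|b_t|\le C|\tilde r|$. Apply Lemma~\ref{lem:det}(i) to $a_i=e_i(x)-e_i(y)$, once with $q=s$ as in \eqref{eq:cs} and once with $q=1$. Since $t\ge\topt$, we get
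\begin{align}
|\tilde r(x)-\tilde r(y)|&\le C\sqrt{\log n}\,(t^{\alpha/d_0}|x-y|)^\gamma,\qquad \|\tilde r\|_{L^2}^2\le Ct^{-\alpha}\log n,\label{eq:rreg}\\
\|K_x-K_y\|_t&\le Ct^{\alpha/2}(t^{\alpha/d_0}|x-y|)^\gamma.\label{eq:Kreg}
\end{align}

\emph{Step 3: the bias is sparse.} Fix $\nu>0$ and set
\[
\mathcal A=\{x:|\tilde r(x)|>n^{-\nu}\},\qquad\varrho=t^{-\alpha/d_0}n^{-2\nu/\gamma}.
\]
Let $\mathcal A_0$ be a maximal subset of $\mathcal A$ with pairwise distances greater than $2\varrho$. The balls of radius $\varrho$ around its points are disjoint. By \eqref{eq:rreg}, $|\tilde r|\ge n^{-\nu}/2$ on each of them for large $n$. Hence $|\mathcal A_0|\,c\varrho^{d_0}n^{-2\nu}/4\le Ct^{-\alpha}\log n$, that is,
\[
|\mathcal A_0|\le Cn^{2\nu(1+d_0/\gamma)}\log n .
\]

\emph{Step 4: the noise is small on $\mathcal A$.} Use \eqref{eq:point} with $Q=\varphi_t(T)$, $g=k_x$ and $u=(4+2d_0/\gamma)\nu\log n$. A union bound gives $\max_{\mathcal A_0}|U|\le Ct^{\alpha/2}\sqrt{\nu\log n}$ outside probability $O(n^{-\nu})$, with $C$ independent of $\nu$.

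Next use \eqref{eq:point} with $g=k_x-k_y$ and $u=C\log n$, for all pairs within distance $3\varrho$ in a sufficiently fine net of polynomial size. By \eqref{eq:Kreg} and the discretization in Lemma~\ref{lem:noise}, with high probability
\[
\sup_{|x-y|\le2\varrho}|U(x)-U(y)|\le Ct^{\alpha/2}n^{-2\nu}\sqrt{\log n}+n^{-1}.
\]
Every point of $\mathcal A$ is within $2\varrho$ of $\mathcal A_0$. By \eqref{eq:sud} we can therefore fix $\nu$ so small that
\begin{equation}\label{eq:small}
\sup_{\mathcal A}|V|\le\vartheta m_t/3\qquad\text{outside negligible probability}.
\end{equation}

\emph{Step 5: the threshold.} Suppose $\|b_t\|_\infty\le(1-\vartheta)m_t$. By Proposition~\ref{prop:approx}(b),(c) and \eqref{eq:sud}, $\|V\|_\infty\ge(1-\vartheta/3)m_t$ outside negligible probability. On this event and \eqref{eq:small},
\[
\sup_{\mathcal A}|V|+\|b_t\|_\infty<\|V\|_\infty .
\]
So $|V|$ attains its maximum outside $\mathcal A$, and $|V-b_t|<\|V\|_\infty$ on $\mathcal A$. Outside $\mathcal A$ we have $|b_t|\le Cn^{-\nu}$. Thus $|S-\|V\|_\infty|\le Cn^{-\nu}$, and \eqref{eq:red} gives the first case of (I).

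Suppose instead that $|b_t(x_0)|\ge(1+\vartheta)m_t$ at some point $x_0$. By \eqref{eq:point} and \eqref{eq:sud}, $|V(x_0)|\le\vartheta m_t/2$ outside negligible probability. Then $S\ge(1+\vartheta/2)m_t>q_++1$, and \eqref{eq:sandwich} gives the second case.

\emph{Step 6: the optimal time.} At $t=\topt$, \eqref{eq:bias} gives $\|b_t\|_\infty\le CR_tA^{-s/2}\sqrt{\log n}$. By \eqref{eq:sud}, this is at most $m_t/2$ on all of $\B(R)$ once $A\ge A_0R^{2/s}$. For a fixed $f^*$ we have $R_t\to0$, so it is eventually at most $m_t/2$ for every $A$. Apply (I) with $\vartheta=1/2$. The width is $O(\Delta_{\topt})=O(\rho_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

Take the kernel \eqref{eq:kernel} with $\alpha=1/\beta$ and $\varsigma=0$, and write $\omega_l=\omega_{l,1}$. At the point $(x,y)$ the variance $C_t$ equals $v_t^2+a(y)^2$, where
\[
v_t^2=2\sum_j(1-\psi_t(j^{-\beta}))^2\asymp t^\alpha,\qquad
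a(y)^2=\sum_l(1-\psi_t(2^{-l\beta}))^2\omega_l(y)^2 .
\]
This proves the variance bound in the statement. Let $w_0=\inf w\asymp t^{\alpha/2}$. Since $w_0\ge v_t$, we have $w(x,y)^2\le w_0^2+a(y)^2$ for every $\tau$. By Proposition~\ref{prop:approx}, $\|V\|_\infty=m_t+O_\P(1)$. Together with \eqref{eq:U2}, this gives
\[
\|U_1\|_\infty/w_0\ge m_t-O_\P(1),\qquad\|U_2\|_\infty/w_0=O_\P(1).
\]

Choose $l$ with $2^{-\beta-1}<t2^{-l\beta}\le\frac12$, so that $\psi_t(2^{-l\beta})\ge\frac12$. Let $f^*(x,y)=R2^{-ls\beta/2}\omega_l(y)$, which lies in $\B(R)$. Then $\sqrt n\,r=B\omega_l$ with $B\ge c_1\sqrt{\log n}$, where $c_1>0$ depends on $R,A,s,\beta$.

The continuous function $\omega_l$ has maximum and minimum of order $\pm w_0$. For a small fixed $\vartheta>0$, there are therefore points $y_\pm$ with $\omega_l(y_\pm)=\pm\vartheta w_0$. The other bumps vanish there, so $w(x,y_\pm)\le w_0\sqrt{1+\vartheta^2}$ for all $x$. Take $x$ maximizing $|U_1|$, and take the one of $y_\pm$ at which $-r$ has the sign of $U_1(x)$. Since $m_t\le C\sqrt{\log n}$,
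\[
S\ge\frac{m_t+\vartheta c_1\sqrt{\log n}-O_\P(1)}{\sqrt{1+\vartheta^2}}
\ge m_t+(c_1\vartheta-C\vartheta^2)\sqrt{\log n}-O_\P(1).
\]
For small $\vartheta$, the coefficient of $\sqrt{\log n}$ is positive. As $q_+\le m_t+C$, \eqref{eq:sandwich} shows that the coverage tends to zero. \qed

\section{Auxiliary Results}

We collect the published inequalities used above.

\begin{lemma}[Bernstein inequalities]\label{lem:conc}
Let $u\ge1$.

\noindent{\rm(i)} {\rm\citep[Theorem 2.10]{BLM13}} If $\xi_j$ are independent, centered and real, with $\sum_j\E|\xi_j|^m\le\frac12m!\,v^2B^{m-2}$ for all $m\ge2$, then $|\sum_j\xi_j|\le v\sqrt{2u}+Bu$ with probability at least $1-2e^{-u}$. This holds for every $u>0$.

\noindent{\rm(ii)} {\rm\citep{Pin94}} If $\xi_j$ are i.i.d.\ in a separable Hilbert space, with $\|\xi_j\|\le B$ and $\E\|\xi_j\|^2\le v^2$, then $\|\frac1n\sum_j\xi_j-\E\xi_1\|\le C(v\sqrt{u/n}+Bu/n)$ with probability at least $1-2e^{-u}$.

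\noindent{\rm(iii)} {\rm\citep[Theorem 27]{FS20}} Let $A_j$ be i.i.d.\ centered self-adjoint Hilbert--Schmidt operators with $\|A_j\|\le B$ and $\E A_j^2\preceq W$, where $W$ has finite trace. Put $u'=u+\log(4\,\mathrm{tr}\,W/\|W\|)$. Then $\|\frac1n\sum_jA_j\|\le C(\sqrt{\|W\|u'/n}+Bu'/n)$ with probability at least $1-e^{-u}$.
\end{lemma}

\begin{lemma}[Gaussian maxima]\label{lem:gauss}
Let $P\ge3$, and let $Y,Y'$ be centered Gaussian vectors in $\R^P$.

\noindent{\rm(i)} {\rm\citep[Proposition 2.1]{CCK17}} Let $\xi_j\in\R^P$ be i.i.d.\ and centered, with the covariance of $Y$. Suppose that for some $B_n\ge1$ every coordinate satisfies $\E\xi_{ji}^2\ge1$, $\E|\xi_{ji}|^{2+l}\le B_n^l$ for $l=1,2$, and $\E e^{|\xi_{ji}|/B_n}\le2$. Then the probabilities that $n^{-1/2}\sum_j\xi_j$ and $Y$ lie in any rectangle differ by at most $C(B_n^2\log^7(Pn)/n)^{1/6}$.

\noindent{\rm(ii)} {\rm(Nazarov's inequality; \citealp[Lemma A.1]{CCK17})} If $\E Y_i^2\ge\sigma_0^2$ for all $i$, then $\P(a<\max_iY_i\le a+v)\le Cv\sqrt{\log P}/\sigma_0$.

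\noindent{\rm(iii)} If the covariance entries of $Y$ and $Y'$ differ by at most $\delta_0$, then for all $v>0$,
\[
\P(\max_iY_i\le a)\le\P(\max_iY_i'\le a+v)+C\delta_0v^{-2}\log P .
\]
{\rm(iv)} {\rm(Sudakov's inequality; \citealp[Theorem 3.18]{LT91})} If $\E(Y_i-Y_j)^2\ge v^2$ for all $i\ne j$, then $\E\max_iY_i\ge cv\sqrt{\log P}$.
\end{lemma}

Part (iii) follows from Theorem 1 of \citet{CCK15}. That theorem bounds $|\E g(F(Y))-\E g(F(Y'))|$ by $(\|g''\|_\infty/2+b\|g'\|_\infty)\delta_0$, where $F(y)=b^{-1}\log\sum_ie^{by_i}$. Take $b=2v^{-1}\log P$, and let $g$ decrease smoothly from $1$ to $0$ on $[a+v/2,a+v]$.

\end{document}
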